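\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\dle}{\mathrel{\dot{\leq}}}
\newcommand{\dge}{\mathrel{\dot{\geq}}}

\begin{document}

\title{The diversity-multiplexing tradeoff of the MIMO Z interference channel: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized diversity-multiplexing tradeoff (GDMT) of the quasi-static Rayleigh fading MIMO Z interference channel (Z-IC), with channel state information at the transmitters (CSIT) and a short-term power constraint, was determined by Karmakar and Varanasi. A short, self-contained proof of their theorem is given for all antenna numbers and all SNR and INR exponents. The known proof rests on the asymptotic joint eigenvalue density of three dependent Wishart matrices. It is shown that no eigenvalue density is needed. Its place is taken by one estimate, obtained from Gram--Schmidt orthogonalization and a union bound, which gives within constant factors the joint distribution function of the singular values of a Gaussian matrix with unequal row variances. The required inner and outer bounds are also proved directly.
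\end{abstract}

\section{Introduction}
Wireless links that share a band suffer from both fading and interference. The Z interference channel (Z-IC) is the smallest network in which the two effects can be studied together. It has two transmitter-receiver pairs, and only the first receiver hears an unwanted signal. When the fading is slow, any fixed pair of rates fails on some channel realizations, and one asks how fast the probability of failure can decay with the signal-to-noise ratio (SNR). The diversity-multiplexing tradeoff (DMT) of Zheng and Tse~\cite{ZT} answers this question for a single multiple-antenna (MIMO) link. In a network, each SNR and each interference-to-noise ratio (INR) may be given its own exponent, as in~\cite{ETW}, and the resulting tradeoff is called the generalized DMT (GDMT).

Tradeoffs for the single-antenna Z-IC were studied in~\cite{SJJ,NSNE}. For the MIMO Z-IC with channel state information at the transmitters (CSIT), Karmakar and Varanasi~\cite[Theorem~1]{KV} expressed the GDMT through a convex optimization problem. Their proof draws on three other papers. The constant-gap capacity theorem for the general MIMO interference channel~\cite{KVgap} reduces the problem to an outage event involving three dependent Wishart matrices. A conditional independence lemma from~\cite{KVhd} factors the joint density of their eigenvalues. The factors come from~\cite{KVddf}, where the main difficulty lies. That paper starts from the exact eigenvalue densities of correlated Wishart matrices, which involve ratios of determinants of hypergeometric functions and differ for tall and wide matrices, and extracts their high-SNR behavior. L\'ev\^eque, Vignat and Y\"uksel~\cite{LVY} reached the same exponent by a second route, using the Jacobian of the spectral decomposition and the asymptotics of an integral over the unitary group.

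In this work, we prove the theorem of~\cite{KV} without any eigenvalue density, including the classical Wishart density. As in~\cite{KVddf,LVY}, conditioning on the cross link leaves Gaussian matrices whose rows have unequal variances. We apply Gram--Schmidt orthogonalization to the rows of such a matrix. Up to constants, its singular values lie below given thresholds exactly when, for some order of the rows, the columns of the triangular factor lie below the same thresholds. For each fixed order the entries of this factor are independent, so the probability is a product of scalar probabilities. The product is largest when the strongest rows come first, and its exponent yields the objective function of~\cite{KV}. We also prove the capacity bounds directly. The only information theoretic facts taken for granted are Fano's inequality and the basic properties of entropy, including its maximization by the Gaussian law.

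Several ingredients are known. The independence of the triangular entries is the Bartlett decomposition. The greedy order of the rows is the pivoting rule of Businger and Golub~\cite{BG}, and comparisons between pivots and singular values are classical (cf.~\cite{Engler}). Ordered triangular factorizations were used in the DMT analysis of point-to-point channels with i.i.d.\ fading by Slock~\cite{Slock} and by Jiang and Varanasi~\cite{JV}. What we add is the estimate for unequal row variances (Lemma~\ref{lem:key}), whose constants do not depend on the variances. This uniformity allows the variances to be random and to vary with the SNR. The side information in our outer bound and the covariances in our inner bound follow~\cite{ETW,TT,KVgap}. The code is a Han--Kobayashi code~\cite{HK} with the decoding rule of~\cite{CMG}, analyzed by a pairwise error bound as in~\cite{ZT}.

Section~\ref{sec:model} describes the channel and states the inner and outer bounds. Section~\ref{sec:gdmt} proves the singular value estimate and derives the GDMT (Theorem~\ref{thm:main}). It also corrects two summation limits in~\cite{KV} and clarifies how much CSIT is needed. Section~\ref{sec:conclusion} concludes the paper, and the appendices contain the routine proofs.

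{\bf Notations:}
We write $A^\dagger$, $|A|$, $\|A\|$ and $\sigma_1(A)\geq\sigma_2(A)\geq\cdots$ for the conjugate transpose, determinant, Frobenius norm and singular values of $A$, and $\preceq$ for the positive semidefinite order. A matrix is {\em standard Gaussian} if its entries are i.i.d.\ $\mathcal{CN}(0,1)$. We put $x\wedge y=\min\{x,y\}$, $x\vee y=\max\{x,y\}$ and $x^+=x\vee0$. Inequalities between vectors, and the addition of a scalar to a vector, are coordinatewise. Logarithms are binary. The relation $f\asymp g$ means that $f/g$ lies between two positive constants that depend only on the matrix dimensions. Finally, $f\dle\rho^{-d}$ means $\limsup_{\rho\to\infty}\log f/\log\rho\leq-d$, the relation $\dge$ is the reverse inequality with $\liminf$, and $\doteq$ means that both hold.

\section{Channel Model and Preliminaries}
\label{sec:model}
Transmitter $Tx_i$ has $M_i$ antennas and receiver $Rx_i$ has $N_i$ antennas. The channel matrices $\mathcal H=\{H_{11},H_{21},H_{22}\}$, with $H_{ij}\in\mathbb C^{N_j\times M_i}$, are independent and standard Gaussian. They are constant during a codeword and known at all four nodes. Given a nominal SNR $\rho>1$ and exponents $\alpha_{11},\alpha_{21},\alpha_{22}\geq0$, put $G_{ij}=\rho^{\alpha_{ij}/2}H_{ij}$. A block of $L$ channel uses is described by
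\[
Y_1=G_{11}X_1+G_{21}X_2+Z_1,\qquad Y_2=G_{22}X_2+Z_2,
\]
where each signal is a matrix with $L$ columns and the noises $Z_1,Z_2$ are independent and standard Gaussian. The short-term power constraint is $\mathbb E\big[\|X_i\|^2\,\big|\,\mathcal H\big]\leq L$ for every $\mathcal H$ and $i=1,2$.

\subsection{The GDMT of the MIMO Z-IC}
A code carries two independent, uniformly distributed messages, the $i$th of which takes $2^{LR_i}$ values. The encoders and decoders may depend on $\mathcal H$, but the rates may not. Let $e_i(\mathcal H)$ be the error probability at $Rx_i$ given $\mathcal H$, and let $\mathcal P_e=\max_i\mathbb E\,e_i(\mathcal H)$.

A scheme with multiplexing gains $(r_1,r_2)$ consists of one code for each $\rho$, of unrestricted block length, such that $R_i/\log\rho\to r_i$. To exclude degenerate codes when $r_i=0$, we require that $R_i$ be bounded away from zero and that $LR_i\to\infty$. Both conditions are automatic for large $\rho$ when $r_i>0$. The GDMT $d^*(r_1,r_2)$ is the supremum of the numbers $d$ for which some such scheme has $\mathcal P_e\dle\rho^{-d}$. We write $R_s=R_1+R_2$ and $r_s=r_1+r_2$.

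\subsection{Inner and Outer Bounds}
Let $K=(I+G_{21}^\dagger G_{21})^{-1}$, and define $I_i=\log|I+G_{ii}G_{ii}^\dagger|$ for $i=1,2$ and $I_s=J_1+J_2$, where
\[
J_1=\log|I+G_{11}G_{11}^\dagger+G_{21}G_{21}^\dagger|,\qquad
J_2=\log|I+G_{22}KG_{22}^\dagger|.
\]
The next two lemmas show that, within a constant gap, communication succeeds exactly when $R_i\leq I_i$ for all $i\in\{1,2,s\}$.

\begin{lemma}
\label{lem:outer}
For every code, every $\mathcal H$ and every $i\in\{1,2,s\}$,
\[
e_1(\mathcal H)\vee e_2(\mathcal H)\geq1-\frac{I_i}{R_i}-\frac{2}{LR_i}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

\begin{lemma}
\label{lem:inner}
There is a constant $c$, depending only on the antenna numbers, such that for every $\rho$, $L$ and $(R_1,R_2)$ some code has
\[
\mathcal P_e\leq\sum_{i\in\{1,2,s\}}\Pr(I_i\leq R_i+c)+\frac cL.
\]
\end{lemma}
\begin{IEEEproof}
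See Appendix~\ref{app:inner}.
\end{IEEEproof}

\section{Explicit GDMT of the MIMO Z-IC}
\label{sec:gdmt}
It remains to find the exponents of the three outage probabilities. All three follow from one estimate. For $q=M\wedge N$, $a\in\mathbb R^N$ and $b\in\mathbb R^q$, define
\begin{equation}
\label{eq:E}
E_{N,M}(b\mid a)=\sum_{i=1}^N\sum_{k=1}^M(b_{i\wedge k}-a_i)^+.
\end{equation}
Exactly $M+N+1-2j$ pairs $(i,k)$ have $i\wedge k=j$, so in particular
\begin{equation}
\label{eq:E0}
E_{N,M}(b\mid0)=\sum_{j=1}^q(M+N+1-2j)\,b_j^+.
\end{equation}

\begin{lemma}
\label{lem:key}
Let $a_1\leq\cdots\leq a_N$ and $b_1\leq\cdots\leq b_q$, and let $A$ be an $N\times M$ matrix with independent entries $A_{ik}\sim\mathcal{CN}(0,\rho^{-a_i})$. Then, uniformly in $a$, $b$ and $\rho>1$,
\begin{equation}
\label{eq:key}
\Pr\big(\sigma_j^2(A)\leq\rho^{-b_j}\text{ for all }j\leq q\big)\asymp\rho^{-E_{N,M}(b\mid a)}.
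\end{equation}
\end{lemma}
\begin{IEEEproof}
Almost surely, any $q$ rows of $A$ are linearly independent. Gram--Schmidt orthogonalization of the rows gives $A=TQ$, where $Q$ has $q$ orthonormal rows and $T$ is $N\times q$ with $T_{jj}>0$ and $T_{ij}=0$ for $i<j$. The matrices $A$ and $T$ have the same singular values.

Condition on the first $i-1$ rows of $A$, and complete the orthonormal vectors found so far to an orthonormal basis. In this basis, row $i$ still has i.i.d.\ $\mathcal{CN}(0,\rho^{-a_i})$ coordinates. The entries $T_{ij}$ with $j<i$ are its first coordinates and, if $i\leq q$, then $T_{ii}$ is the norm of the other $M-i+1$. Hence the entries of $T$ are independent. The squared norm of a standard Gaussian vector in $\mathbb C^n$ is at most $t$ with probability $\asymp(t\wedge1)^n$. Multiplying these probabilities gives, for any constant $C=C(M,N)>0$,
\begin{equation}
\label{eq:box}
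\Pr\big(|T_{ij}|^2\leq C\rho^{-b_j}\text{ for all }i,j\big)\asymp\rho^{-E_{N,M}(b\mid a)}.
\end{equation}
Here $T_{ik}$ supplies the term $(i,k)$ of \eqref{eq:E} when $k<i$, and $T_{ii}$ supplies the terms with $k\geq i$. Note that \eqref{eq:box} holds whether or not $a$ is sorted.

{\em Lower bound.} Suppose that the event in \eqref{eq:box} occurs with $C=1/(MN)$. Setting the first $j-1$ columns of $T$ to zero is a change of rank less than $j$, and it leaves a matrix of squared norm at most $\rho^{-b_j}$. Thus $\sigma_j^2(A)\leq\rho^{-b_j}$ for every $j$.

{\em Upper bound.} Reorder the rows greedily, always taking next a row farthest from the span of those already taken. The factor $T$ for this order satisfies $|T_{il}|\leq T_{jj}$ whenever $i,l\geq j$. Its leading $j\times j$ block is therefore $V\operatorname{diag}(T_{11},\ldots,T_{jj})$, where $T_{11}\geq\cdots\geq T_{jj}$ and $V$ is unit triangular with entries of modulus at most $1$. Since $|V|=1$ and $\sigma_1(V)\leq q$, we have $\sigma_j(V)\geq q^{-q}$. Passing to a submatrix does not increase $\sigma_j$, so
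\[
\sigma_j(A)\geq q^{-q}\,T_{jj}\geq q^{-q}\,|T_{ij}|\qquad\text{for all }i,j.
\]
The event in \eqref{eq:key} thus implies the event in \eqref{eq:box}, with $C=q^{2q}$, for at least one of the $N!$ fixed orders of the rows. By the union bound, it suffices to check that the sorted $a$ minimizes \eqref{eq:E} among its permutations. For $x\leq x'$ and $y\leq y'$, convexity gives
\[
(x-y)^++(x'-y')^+\leq(x-y')^++(x'-y)^+.
\]
As $b_{i\wedge k}$ is nondecreasing in $i$, exchanging two entries of $a$ that are out of order never increases \eqref{eq:E}.
\end{IEEEproof}

We now apply the lemma to the sum bound. Let $p=M_2\wedge N_1$, $q_1=M_1\wedge N_1$ and $q_2=M_2\wedge N_2$. Write the squared singular values of
\begin{equation}
\label{eq:three}
H_{21},\qquad(I+G_{21}G_{21}^\dagger)^{-1/2}H_{11},\qquad K^{1/2}H_{22}^\dagger
\end{equation}
in decreasing order as $\rho^{-\hat\upsilon_i}$ $(i\leq p)$, $\rho^{-\hat\beta_j}$ $(j\leq q_1)$ and $\rho^{-\hat\gamma_k}$ $(k\leq q_2)$, and put $\hat x=(\hat\upsilon,\hat\beta,\hat\gamma)$. Factoring $I+G_{21}G_{21}^\dagger$ out of the determinant in $J_1$ gives
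\begin{equation}
\label{eq:Is}
I_s=\sum_{i=1}^p\log(1+\rho^{\alpha_{21}-\hat\upsilon_i})+\sum_{j=1}^{q_1}\log(1+\rho^{\alpha_{11}-\hat\beta_j})+\sum_{k=1}^{q_2}\log(1+\rho^{\alpha_{22}-\hat\gamma_k}).
\end{equation}
Call a triple $x=(\upsilon,\beta,\gamma)\in\mathbb R^{p+q_1+q_2}$ {\em ordered} if each of its three vectors is nondecreasing. For such a triple, and $N\geq p$, define
\begin{align*}
a^N(\upsilon)&=\big(0,\ldots,0,(\alpha_{21}-\upsilon_p)^+,\ldots,(\alpha_{21}-\upsilon_1)^+\big)\in\mathbb R^N,\\
\Psi(x)&=E_{N_1,M_1}\big(\beta\mid a^{N_1}(\upsilon)\big)+E_{M_2,N_2}\big(\gamma\mid a^{M_2}(\upsilon)\big),\\
\Phi(x)&=E_{N_1,M_2}(\upsilon\mid0)+\Psi(x).
\end{align*}
The functions $\Psi$ and $\Phi$ are continuous, and $\Psi$ is nondecreasing in $\upsilon$.

\begin{lemma}
\label{lem:joint}
For every ordered $x$ we have $\Pr(\hat x\geq x)\dle\rho^{-\Phi(x)}$. If also $x\geq0$, then $\Pr(\hat x\geq x)\doteq\rho^{-\Phi(x)}$.
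\end{lemma}
\begin{IEEEproof}
Condition on $H_{21}$ and diagonalize $I+G_{21}G_{21}^\dagger$ and $K$ by unitary matrices. Unitary rotations leave $H_{11}$ and $H_{22}^\dagger$ independent and standard Gaussian. The last two matrices in \eqref{eq:three} thus have the singular values of two independent matrices of the kind in Lemma~\ref{lem:key}. Their row variances are $(1+\rho^{\alpha_{21}-\hat\upsilon_i})^{-1}$ for $i\leq p$, and $1$ for any other rows. The sorted row exponents are within $1/\log\rho$ of the entries of $a^{N_1}(\hat\upsilon)$ and $a^{M_2}(\hat\upsilon)$, a difference that changes \eqref{eq:key} by a bounded factor. Hence, uniformly in $H_{21}$,
\begin{equation}
\label{eq:cond}
\Pr(\hat\beta\geq\beta,\ \hat\gamma\geq\gamma\mid H_{21})\asymp\rho^{-\Psi(\hat\upsilon,\beta,\gamma)}.
\end{equation}
Lemma~\ref{lem:key} also gives $\Pr(\hat\upsilon\geq\upsilon)\asymp\rho^{-E_{N_1,M_2}(\upsilon\mid0)}$. On this event $\Psi(\hat\upsilon,\beta,\gamma)\geq\Psi(x)$, which proves the upper bound.

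Now let $x\geq0$ and $\epsilon>0$. If $\hat\upsilon\geq\upsilon$ and $\hat\upsilon_i\geq\upsilon_i+\epsilon$, then $\hat\upsilon_l\geq\upsilon_l\vee(\upsilon_i+\epsilon)$ for all $l\geq i$. By Lemma~\ref{lem:key} and \eqref{eq:E0}, this accounts for only an $O(\rho^{-\epsilon})$ fraction of $\Pr(\hat\upsilon\geq\upsilon)$. Therefore
\[
\Pr(\upsilon\leq\hat\upsilon\leq\upsilon+\epsilon)\doteq\rho^{-E_{N_1,M_2}(\upsilon\mid0)}.
\]
On this event $\Psi(\hat\upsilon,\beta,\gamma)\leq\Psi(\upsilon+\epsilon,\beta,\gamma)$. Apply \eqref{eq:cond} and let $\epsilon\to0$.
\end{IEEEproof}

We next state the three exponents in the form given in~\cite{KV}. Let $d_{M,N}$ be the piecewise linear function through the points $(k,(M-k)(N-k))$, $k=0,\ldots,M\wedge N$, extended by zero to the right. For $i=1,2$, put
\begin{equation}
\label{eq:di}
d_i(r)=\alpha_{ii}\,d_{M_i,N_i}(r/\alpha_{ii}),
\end{equation}
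read as $0$ if $\alpha_{ii}=0$. With indices restricted to $1\leq i\leq p$, $1\leq j\leq q_1$ and $1\leq k\leq q_2$, let $d_s(r)$ be the minimum of
\begin{align}
\mathcal F(x)={}&\sum_i(M_1+M_2+N_1+N_2+1-2i)\upsilon_i+\sum_j(M_1+N_1+1-2j)\beta_j\nonumber\\
&+\sum_k(M_2+N_2+1-2k)\gamma_k-(M_1+N_2)p\,\alpha_{21}\nonumber\\
&+\sum_{i+j\leq N_1}(\alpha_{21}-\upsilon_i-\beta_j)^++\sum_{i+k\leq M_2}(\alpha_{21}-\upsilon_i-\gamma_k)^+\label{eq:F}
\end{align}
over the ordered triples $x\geq0$ that satisfy
\begin{gather}
g(x)\triangleq\sum_i(\alpha_{21}-\upsilon_i)^++\sum_j(\alpha_{11}-\beta_j)^++\sum_k(\alpha_{22}-\gamma_k)^+\leq r,\label{eq:rate}\\
\upsilon_i+\beta_j\geq\alpha_{21}\ \text{ if }i+j>N_1,\qquad\upsilon_i+\gamma_k\geq\alpha_{21}\ \text{ if }i+k>M_2.\label{eq:support}
\end{gather}

\begin{lemma}
\label{lem:outage}
Let $i\in\{1,2,s\}$, and let $R=R(\rho)$ be positive and bounded away from zero, with $R/\log\rho\to r$. Then:
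\begin{enumerate}
\item[(a)] $\Pr(I_i\leq R)\dle\rho^{-d_i(r)}$;
\item[(b)] for every $\delta>0$ there is a $\theta<1$ such that $\Pr(I_i\leq\theta R)\dge\rho^{-d_i(r)-\delta}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:outage}, where $\mathcal F$ is identified with $\Phi$ and Lemma~\ref{lem:joint} is applied on a finite grid.
\end{IEEEproof}

\begin{thm}[Karmakar and Varanasi~\cite{KV}]
\label{thm:main}
For all antenna numbers, all exponents $\alpha_{ij}\geq0$ and all $r_1,r_2\geq0$, the MIMO Z-IC with CSIT and a short-term power constraint has the GDMT
\[
d^*(r_1,r_2)=\min\{d_1(r_1),\,d_2(r_2),\,d_s(r_1+r_2)\},
\]
with $d_1,d_2$ defined by \eqref{eq:di} and $d_s$ by \eqref{eq:F}--\eqref{eq:support}.
\end{thm}
\begin{IEEEproof}
Let $d$ denote the minimum. Lemma~\ref{lem:inner} with $L\geq\rho^{d+1}$, together with Lemma~\ref{lem:outage}(a) for $R=R_i+c$, gives a scheme with $\mathcal P_e\dle\rho^{-d}$.

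Conversely, take any scheme, any $i\in\{1,2,s\}$ and any $\delta>0$, and let $\theta$ be given by Lemma~\ref{lem:outage}(b) for $R=R_i$. For large $\rho$, Lemma~\ref{lem:outer} gives $e_1\vee e_2\geq(1-\theta)/2$ whenever $I_i\leq\theta R_i$. Hence
\[
\mathcal P_e\geq\tfrac12\,\mathbb E[e_1\vee e_2]\geq\tfrac14(1-\theta)\Pr(I_i\leq\theta R_i)\dge\rho^{-d_i(r_i)-\delta}.
\]
As $i$ and $\delta$ are arbitrary, $\mathcal P_e\dge\rho^{-d}$.
\end{IEEEproof}

\begin{rem}
In~\cite[Lemma~4]{KV}, the sums over $i$ in the last line of \eqref{eq:F} are printed with the upper limits $(N_1-j)\wedge M_1$ and $(M_2-k)\wedge N_2$. These are misprints, since they can exceed the number $p$ of variables $\upsilon_i$. The result quoted there, \cite[Theorem~2]{KVddf}, gives $(N_1-j)\wedge M_2$ and $(M_2-k)\wedge N_1$, in agreement with \eqref{eq:F}. The two versions coincide in every case that \cite{KV} solves in closed form. Also, \eqref{eq:rate} is printed there with strict inequality. For $r>0$ this gives the same infimum, as one sees by replacing $x$ with $x+\epsilon$.
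\end{rem}

In the code of Lemma~\ref{lem:inner}, $Tx_1$ uses no CSIT. The covariances at $Tx_2$ depend only on $H_{21}$, as observed in~\cite{KV}, but the division of its rate into public and private parts depends on $J_2$. Outside its Theorem~1, \cite{KV} asserts that knowledge of $H_{21}$ alone suffices. The following example, which the proof above does not use, shows that this must be read as a statement about the covariances only.

\begin{ex}
Let all antenna numbers and exponents equal $1$, and let $r_1=r_2=0.45$. Then $\mathcal F=3\upsilon+\beta+\gamma-2$ and $d_s(0.9)=0.3$, so $d^*=0.3$. Suppose that the encoders depend only on $H_{21}$. With optimal decoders, $e_i$ is then a function of $H_{ii}$ and $H_{21}$. On the intersection of the three independent events $\mathcal B_{ij}=\{1\leq\rho^{0.11}|H_{ij}|^2\leq2\}$ we have $I_s=0.89\log\rho+O(1)$, so Lemma~\ref{lem:outer} gives $e_1+e_2\geq0.01$ for large $\rho$. Thus $\mathbb E[e_i\mid\mathcal B_{ii}\cap\mathcal B_{21}]\geq0.005$ for some $i$, and $\mathcal P_e\dge\rho^{-0.22}$.
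\end{ex}

\section{Conclusion}
\label{sec:conclusion}
The GDMT of the MIMO Z-IC with CSIT has been derived in full generality without eigenvalue densities, integrals over the unitary group, or capacity results for the two-sided interference channel. The random matrix analysis reduces to Lemma~\ref{lem:key}, which treats all matrix shapes at once and contains the point-to-point outage exponent as the case $a=0$. Matrices of the form \eqref{eq:three} also govern the half-duplex relay channels of~\cite{KVhd,KVddf,LVY}, so the same estimate may shorten those analyses as well.

\appendices

\section{Proof of Lemma~\ref{lem:outer}}
\label{app:outer}
Fix $\mathcal H$. Fano's inequality gives $LR_i(1-e_i)\leq I(X_i;Y_i)+1$ for $i=1,2$. It therefore suffices to bound these two mutual informations by $LI_1$ and $LI_2$, and their sum by $LI_s$.

If the covariances of the $L$ columns of a random matrix have average $\preceq\Sigma$, then its differential entropy is at most $L\log|\pi e\Sigma|$. The inputs are independent, and by the power constraint each has average covariance $\preceq I$. Hence $I(X_1;Y_1)\leq I(X_1;Y_1\mid X_2)\leq LI_1$ and $I(X_2;Y_2)\leq LI_2$.

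For the sum, let $S=G_{21}X_2+Z_1$. Then
\begin{align*}
I(X_1;Y_1)&=h(Y_1)-h(S),\\
I(X_2;Y_2)\leq I(X_2;S,Y_2)&=h(S)+h(Y_2\mid S)-h(Z_1)-h(Z_2).
\end{align*}
On adding, $h(S)$ cancels, and $h(Y_1)-h(Z_1)\leq LJ_1$. Since $I-KG_{21}^\dagger G_{21}=K$, we have
\[
Y_2-G_{22}KG_{21}^\dagger S=G_{22}K(X_2-G_{21}^\dagger Z_1)+Z_2.
\]
The average covariance of $X_2-G_{21}^\dagger Z_1$ is $\preceq K^{-1}$, so that of the right side is $\preceq I+G_{22}KG_{22}^\dagger$. Thus $h(Y_2\mid S)-h(Z_2)\leq LJ_2$, which completes the proof.

\section{Proof of Lemma~\ref{lem:inner}}
\label{app:inner}
Let $\mu=2(M_1+M_2)$ and $\kappa=(N_1\vee N_2)\log(4\mu)$, and fix $\mathcal H$. Divide the messages of $Tx_2$ into bins of size $\lceil2^{L(J_2-2\kappa)}\rceil$, the last of which may be smaller. Any message shares its bin with at most $2^{L(J_2-2\kappa)}$ others, and there are at most $2^{L(R_2-J_2+2\kappa)}$ other bins.

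Draw independent codewords with i.i.d.\ columns: an $X_1$ for each message of $Tx_1$ and a $W$ for each bin, both with column law $\mathcal{CN}(0,I/\mu)$, and a $U$ for each message of $Tx_2$, with column law $\mathcal{CN}(0,K/\mu)$. The second transmitter sends $X_2=W+U$. The first receiver finds the point $G_{11}X_1+G_{21}W$ nearest to $Y_1$ and outputs the message of $X_1$. The second finds the point $G_{22}X_2$ nearest to $Y_2$.

The noises seen by these decoders are $G_{21}U+Z_1$ and $Z_2$. Both have i.i.d.\ Gaussian columns with covariance $\preceq2I$, because $G_{21}KG_{21}^\dagger\preceq I$. The difference $\Delta$ between the correct point and a competitor is independent of the noise. Given $\Delta$, the Gaussian tail bound shows that the competitor is at least as near with probability at most $\exp(-\|\Delta\|^2/8)$. If $\Delta$ has i.i.d.\ $\mathcal{CN}(0,2P/\mu)$ columns, the mean of this bound is
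\[
|I+P/(4\mu)|^{-L}\leq2^{L(\kappa-\log|I+P|)}.
\]
The competitors that cause an error are of four kinds:
\[
\begin{array}{l|l|l|l}
\text{wrong message at}&\text{number, at most}&P&\text{union bound}\\ \hline
Rx_1,\text{ same bin}&2^{LR_1}&G_{11}G_{11}^\dagger&2^{L(R_1-I_1+\kappa)}\\
Rx_1,\text{ other bin}&2^{L(R_s-J_2+2\kappa)}&G_{11}G_{11}^\dagger+G_{21}G_{21}^\dagger&2^{L(R_s-I_s+3\kappa)}\\
Rx_2,\text{ same bin}&2^{L(J_2-2\kappa)}&G_{22}KG_{22}^\dagger&2^{-L\kappa}\\
Rx_2,\text{ other bin}&2^{LR_2}&G_{22}(I+K)G_{22}^\dagger&2^{L(R_2-I_2+\kappa)}
\end{array}
\]
If $I_i>R_i+4\kappa$ for all $i\in\{1,2,s\}$, the last column sums to at most $4\cdot2^{-L\kappa}$.

To meet the power constraint, a transmitter sends zero whenever $\|X_i\|^2>L$. The columns of $X_i$ have covariance $\preceq2I/\mu$ and mean energy at most $2M_i/\mu<1$. By Chebyshev's inequality, this modification adds $O(1/L)$ to the error probability, uniformly in $\mathcal H$ and $\rho$.

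Finally, the codebooks for all $\mathcal H$ can be generated from one standard Gaussian array independent of $\mathcal H$, by scaling and by multiplying the private codewords by $K^{1/2}$. Averaged over the array and $\mathcal H$, the probability that either receiver errs is at most $\sum_i\Pr(I_i\leq R_i+4\kappa)+O(1/L)$. Some fixed array does at least as well.

\section{Proof of Lemma~\ref{lem:outage}}
\label{app:outage}
Steps 1--3 treat $i=s$. With $n=p+q_1+q_2$, equation \eqref{eq:Is} gives
\begin{equation}
\label{eq:Ig}
g(\hat x)\log\rho\leq I_s\leq g(\hat x)\log\rho+n.
\end{equation}

\subsection{Step 1: The Optimization Problem}
We claim that
\begin{equation}
\label{eq:min}
d_s(r)=\min\{\Phi(x):x\text{ ordered},\ x\geq0,\ g(x)\leq r\}.
\end{equation}
If $b_j\geq a_j$ for all $j\leq q$, then substituting $t^+=t+(-t)^+$ in \eqref{eq:E} gives
\begin{equation}
\label{eq:expand}
E_{N,M}(b\mid a)=\sum_{j=1}^q(M+N+1-2j)b_j-M\sum_{l=1}^Na_l+\sum_{j=1}^q\sum_{l=j+1}^N(a_l-b_j)^+.
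\end{equation}
The entry $(\alpha_{21}-\upsilon_i)^+$ of $a^N(\upsilon)$ is in position $l=N+1-i$, and $l>j$ means $i+j\leq N$. For ordered $x\geq0$, condition \eqref{eq:support} therefore says precisely that $\beta_j\geq a^{N_1}_j(\upsilon)$ and $\gamma_k\geq a^{M_2}_k(\upsilon)$ for all $j,k$. Under this condition, \eqref{eq:E0} and \eqref{eq:expand} yield
\[
\mathcal F(x)=\Phi(x)+(M_1+N_2)\sum_{i=1}^p(\upsilon_i-\alpha_{21})^+.
\]
This proves the inequality $\geq$ in \eqref{eq:min}.

Conversely, take any $x$ allowed in \eqref{eq:min}. Lower each $\upsilon_i$ to $\upsilon_i\wedge\alpha_{21}$, which changes neither $\Psi$ nor $g$ and does not increase $\Phi$. Then raise $\beta_j$ to $\beta_j\vee a_j^{N_1}(\upsilon)$ and $\gamma_k$ to $\gamma_k\vee a_k^{M_2}(\upsilon)$. This does not increase $g$, and it changes no term of \eqref{eq:E}, because $a_{i\wedge k}\leq a_i$. The new triple is ordered, satisfies \eqref{eq:rate} and \eqref{eq:support}, and has $\mathcal F=\Phi$. The claim follows.

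\subsection{Step 2: Part (a)}
Fix $\epsilon\in(0,1)$. Every singular value in \eqref{eq:three} is at most the norm of a channel matrix. The probability that some coordinate of $\hat x$ is below $-\epsilon$ thus decays faster than any power of $\rho$. Outside this event, cap the coordinates of $\hat x$ at $\max\alpha_{ij}$ and round them down to multiples of $\epsilon$. The result is an ordered triple $x$ with $-\epsilon\leq x\leq\hat x$, taken from a finite grid that does not depend on $\rho$. If $I_s\leq R$ and $\rho$ is large, then $g(x)\leq r+(n+1)\epsilon$ by \eqref{eq:Ig}.

Let $x^\epsilon$ minimize $\Phi$ over the ordered grid points that satisfy this last inequality. Lemma~\ref{lem:joint} and the union bound give $\Pr(I_s\leq R)\dle\rho^{-\Phi(x^\epsilon)}$. As $\epsilon\to0$, the bounded family $x^\epsilon$ has a limit point, and this point is allowed in \eqref{eq:min}. Part (a) follows by the continuity of $\Phi$.

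\subsection{Step 3: Part (b)}
Let $x$ attain the minimum in \eqref{eq:min}, and choose $\epsilon>0$ such that $\Phi(x+\epsilon)\leq d_s(r)+\delta$. By Lemma~\ref{lem:joint}, the event $\hat x\geq x+\epsilon$ has probability $\dge\rho^{-d_s(r)-\delta}$. Suppose that it occurs. If $r>0$, then \eqref{eq:Ig} gives $I_s\leq(r-\epsilon)^+\log\rho+n$. If $r=0$, then \eqref{eq:Is} gives $I_s\leq n\log(1+\rho^{-\epsilon})$, which tends to zero. In both cases $I_s\leq\theta R$ for some fixed $\theta<1$ and all large $\rho$.

\subsection{Step 4: The Single-User Bounds}
For $i=1,2$, define $\hat x$ by $\sigma_j^2(H_{ii})=\rho^{-\hat x_j}$, and put $n=q_i$, $g(x)=\sum_j(\alpha_{ii}-x_j)^+$ and $\Phi(x)=E_{N_i,M_i}(x\mid0)$. Steps 2 and 3 apply unchanged, with Lemma~\ref{lem:key} in place of Lemma~\ref{lem:joint}, so it remains to evaluate the minimum in \eqref{eq:min}. The coefficients in \eqref{eq:E0} are positive and decreasing. As in~\cite{ZT}, the minimum is therefore reached by starting from $x_j=\alpha_{ii}$ for all $j$ and spending the budget $r$ on lowering $x_1,x_2,\ldots$ to zero in turn. Since $\sum_{j=k+1}^{q_i}(M_i+N_i+1-2j)=(M_i-k)(N_i-k)$, its value is \eqref{eq:di}.

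\end{document}
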